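\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,stmaryrd}

\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\ser}[1]{\langle #1\rangle}
\newcommand{\first}{\mathsf{first}}
\newcommand{\hd}{\mathsf{hd}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\rel}{\mathsf{rel}}
\newcommand{\rest}{\mathsf{rest}}
\newcommand{\step}{\mathsf{step}}
\newcommand{\grp}{\mathsf{grp}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A cyclic proof system deciding the equivalence of LL(1) grammars in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Equivalence of LL(1) grammars in polynomial time}
\institute{}
\maketitle

\begin{abstract}
LL(1) grammars are the context-free grammars that can be parsed top-down with one letter of lookahead. Their equivalence problem has been known to be decidable since 1970, and to be in polynomial time for the subclass of simple grammars since the 1990s. We show that it is in polynomial time for all LL(1) grammars. In the style of work by Rooduijn, Kozen and Silva on Guarded Kleene Algebra with Tests, we give a sequent system in which every valid equation has a cyclic proof of polynomial size, found by deterministic proof search. A variant of the method decides the equivalence of $\eps$-free LL($k$) grammars in polynomial time for each fixed $k$, and that of arbitrary LL($k$) grammars in single exponential time.
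\end{abstract}

\section{Introduction}

An LL($k$) grammar is a context-free grammar for which a top-down parser can select each production by inspecting the next $k$ input letters. The notion goes back to Lewis \& Stearns~\cite{LS68}, and LL(1) grammars are the textbook basis of recursive descent parsing~\cite{AU}. The \emph{equivalence problem} asks whether two given grammars generate the same language.

Korenjak \& Hopcroft~\cite{KH66} proved this problem decidable for \emph{simple} grammars, the LL(1) grammars in which every right-hand side starts with a terminal. Rosenkrantz \& Stearns~\cite{RS70} extended decidability to all LL($k$) grammars, and Olshansky \& Pnueli~\cite{OP77} gave a direct algorithm. S\'enizergues~\cite{Sen01} later covered all deterministic pushdown automata, for which Stirling~\cite{Sti02} obtained a primitive recursive bound. For simple grammars, the running time was reduced to single exponential by Caucal~\cite{Cau93} and to polynomial by Hirshfeld, Jerrum \& Moller~\cite{HJM96}; see also~\cite{CL10}. To the best of our knowledge, it has remained open whether polynomial time suffices for LL(1) grammars, and likewise for $\eps$-free LL($k$) grammars with $k\geq 2$.

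The polynomial algorithms for simple grammars rest on unique factorisation into primes. In an LL(1) grammar a nonterminal may inspect the next letter and vanish without consuming it, and this destroys unique factorisation: for instance, $a^*(ba^*)^*=b^*(ab^*)^*$. An end marker does not bring us back to simple grammars (Remark~\ref{rem:notsimple}). The standard elimination of $\eps$-productions increases the lookahead and can increase the size exponentially.

Inspecting without consuming is also what tests do in Guarded Kleene Algebra with Tests ($\mathtt{GKAT}$)~\cite{Smolka20}. In~\cite{RKS24}, Rooduijn, Kozen \& Silva give a cyclic proof system for $\mathtt{GKAT}$. Their key idea is that, for deterministic programs, one can work with plain lists that are rewritten only at the left end, instead of the hypersequents needed for Kleene Algebra~\cite{DP17}. Each list is then determined by a pointer into the syntax. Proof search therefore closes its cycles after polynomially many steps.

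Our system for grammars has a similar form, with the lookahead letter in the role of the atom. Recursion makes the lists unbounded, so pointers no longer determine them. We show, however, that lists can be \emph{divided} by each other, and that the quotients needed in a proof are determined by a bounded number of pointers into the grammar. This gives the following bounds, for grammars of total size $n$.
\begin{center}
\begin{tabular}{l@{\qquad}l@{\qquad}l}
LL(1) & time $n^{O(1)}$ & Corollary~\ref{cor:main}\\
$\eps$-free LL($k$) & time $n^{O(k)}$ & Theorem~\ref{thm:llk}\\
arbitrary LL($k$) & time $2^{O(kn\log n)}$ & Corollary~\ref{cor:llk}
\end{tabular}
\end{center}
For grammars that combine $\eps$-productions with lookahead $k\geq2$, we do not obtain a polynomial bound.

\subsubsection{Outline}
\begin{itemize}
\item Section~\ref{sec:prelim} fixes notation for grammars and their derivatives.
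\item Section~\ref{sec:system} presents the proof system $\mathsf{SLL}^\infty$, and Section~\ref{sec:sound} proves it sound.
\item Section~\ref{sec:reg} isolates polynomially many identities that suffice to close all cycles.
\item Section~\ref{sec:compl} gives the proof search procedure and bounds its running time.
\item Section~\ref{sec:llk} treats lookahead $k\geq 2$.
\end{itemize}

\subsubsection{Our contributions} The overall presentation follows that of~\cite{RKS24}. The individual parts relate to earlier work as follows.
\begin{itemize}
\item Rules: our first rule is reasoning up to congruence~\cite{Cau93,BP13}, extended with inverses. The second follows a shortest word as in~\cite{KH66}, keeps it compressed as in~\cite{HJM96}, and saves premisses by transitivity as in~\cite{HK71}. It compares the left ends of lists rather than prime factors, and so does not need unique factorisation.
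\item Soundness: we weight each word by the number of times it departs from a default path. This makes the languages of a grammar invertible in a ring of power series, in a way that respects concatenation. Rings with inverses were used for equivalence problems by Harju \& Karhum\"aki~\cite{HK91}, and series are central to~\cite{Sen01}. The weighting appears to be new.
\item Regularity: there can be exponentially many left ends, and the two sides of an equation may test the lookahead in different orders. Lemmas~\ref{lem:cross} and~\ref{lem:keys} recover a polynomial pointer bound in spite of this.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Syntax}

A grammar $G$ has a set $V$ of symbols, a subset $\Sigma$ of terminals (or letters), and a start symbol $S$. Its size $|G|$ is the number of symbol occurrences in its productions. Capital Greek letters other than $\Sigma$ denote lists of symbols, and $\eps$ is the empty list. We write $\Rightarrow$ for a leftmost derivation step and $L(\Gamma)$ for the set of words derivable from $\Gamma$. A list is \emph{nullable} if it derives $\eps$. A grammar is \emph{$\eps$-free} if no right-hand side is empty.

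\begin{definition}[LL($k$)]
Let $\mathrm{FIRST}_k(\Gamma)$ consist of the words of $L(\Gamma)$, each cut off after at most $k$ letters. A grammar is \emph{LL($k$)} if, whenever $S\Rightarrow^* wX\Gamma$ with $w\in\Sigma^*$, and $X\to\Theta$ and $X\to\Theta'$ are distinct productions, the sets $\mathrm{FIRST}_k(\Theta\Gamma)$ and $\mathrm{FIRST}_k(\Theta'\Gamma)$ are disjoint.
\end{definition}

An LL($k$) grammar is unambiguous, and if it has no useless symbols then it has no left recursion~\cite{RS70,AU}.

Suppose we are given two LL($k$) grammars, with disjoint nonterminals and start symbols $S_1,S_2$. Emptiness is decidable in polynomial time, so we assume that both languages are non-empty. We join the grammars by the productions
\[
S\to \#_1^k\,S_1\,\$ \qquad\text{and}\qquad S\to\#_2^k\,S_2\,\$,
\]
where $\#_1,\#_2,\$$ are fresh letters. We then remove useless symbols and erase all nonterminals whose language is $\{\eps\}$. (If $S_i$ is erased, read it as $\eps$ below.) These steps take polynomial time and preserve the LL($k$) property. From now on $G$ is the resulting grammar. Every symbol of $G$ derives a non-empty word.

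\begin{definition}[Cedent]
A \emph{cedent} is a list $\Gamma$ such that $S\Rightarrow^*w\Gamma$ for some $w\in\Sigma^*$. A \emph{segment} is a prefix of a cedent.
\end{definition}

Suffixes of cedents are cedents. Hence contiguous sublists of segments are segments, and so is every single symbol. A non-empty cedent derives only words ending in $\$$, so the only nullable cedent is $\eps$.

\subsection{Semantics}

Until Section~\ref{sec:llk} we assume $k=1$. Let $\first(\Gamma)$ be the set of letters that begin some word of $L(\Gamma)$.

\begin{lemma}\label{lem:der}
Let $\Gamma$ be a segment and $a\in\first(\Gamma)$. There is exactly one leftmost derivation $\Gamma\Rightarrow^*a\Gamma'$ in which only the last list begins with a terminal. Writing $\partial_a\Gamma:=\Gamma'$, we have:
\begin{enumerate}
\item[(i)] $\partial_a\Gamma$ is a segment, it is a cedent if $\Gamma$ is, and $L(\partial_a\Gamma)=a^{-1}L(\Gamma)$.
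\item[(ii)] Let $\Gamma\Delta$ be a segment. Then $\partial_a(\Gamma\Delta)=(\partial_a\Gamma)\Delta$. If $\Gamma$ is nullable, then $\first(\Gamma)\cap\first(\Delta)=\emptyset$, and $\partial_b(\Gamma\Delta)=\partial_b\Delta$ for $b\in\first(\Delta)$.
\item[(iii)] For a symbol $X$, the list $\partial_aX$ has length at most $|G|$ and is computable in polynomial time.
\end{enumerate}
\end{lemma}
\begin{proof}
Every leftmost derivation of a word $aw$ begins with a derivation of this kind. Two different ones would at some point apply different productions to the same list, both leading to words that begin with $a$. This contradicts the LL(1) property. Uniqueness and (i) follow.

For (ii), the derivation for $\Gamma$ is also one for $\Gamma\Delta$. If $\Gamma$ is nullable and $b\in\first(\Delta)$, we obtain a derivation for $b$ by first erasing $\Gamma$. If $b$ were also in $\first(\Gamma)$, there would be two.

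For (iii), we have $\partial_aa=\eps$. For a nonterminal $X$, take the production $X\to Y_1\cdots Y_m$ with $a\in\first(Y_1\cdots Y_m)$, and the least $j$ with $a\in\first(Y_j)$. Then $\partial_aX=(\partial_aY_j)Y_{j+1}\cdots Y_m$. The derivation for $Y_j$ is shorter than that for $X$, so this recursion visits no nonterminal twice. \qed
\end{proof}

The \emph{norm} $\nm\Gamma$ is the length of a shortest word in $L(\Gamma)$. Norms are additive. They may be exponential in $|G|$, but can be computed in binary in polynomial time~\cite{Knu77}. Fix a linear order on $\Sigma$.

\begin{definition}[Default letter, head, trace]
Let $\Gamma$ be a non-nullable segment. Its \emph{default letter} is the least letter that begins a shortest word of $L(\Gamma)$. Its \emph{head} $\hd(\Gamma)$ is its shortest non-nullable prefix. Nullable segments have no default letter.

For any segment $\Gamma$ put $\Gamma^{(0)}:=\Gamma$, and for $i<\nm\Gamma$ put $\Gamma^{(i+1)}:=\partial_a\Gamma^{(i)}$, where $a$ is the default letter of $\Gamma^{(i)}$. The \emph{trace} $\tr(\Gamma)$ is the sequence of the heads $\hd(\Gamma^{(i)})$ for $0\leq i<\nm\Gamma$, regarded as a word whose letters are heads.
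\end{definition}

Each default step lowers the norm by one, and $L(\Gamma^{(i)})$ depends only on $L(\Gamma)$ and $i$. The default letter of a segment $\Gamma\Delta$ is that of $\Gamma$ if $\Gamma$ is non-nullable, and otherwise that of $\Delta$, if there is one. In particular,
\begin{equation}\label{eq:default}
(\Gamma\Delta)^{(i)}=\Gamma^{(i)}\Delta\qquad\text{for } i\leq\nm\Gamma.
\end{equation}

\begin{remark}\label{rem:notsimple}
An LL(1) language need not become simple when an end marker is added. The LL(1) grammar
\[
T\to xTE\mid y,\qquad E\to aB\mid cD,\qquad B\to bB\mid\eps,\qquad D\to dD\mid\eps
\]
has $L(T\$)=\bigcup_n x^ny(ab^*+cd^*)^n\$$. Suppose that a simple grammar generates this language. After reading $x^{n+1}ya$ it reaches a list with language $b^*(ab^*+cd^*)^n\$$. If this list had two or more symbols, then $a^n\$$ and $c^n\$$ would have non-empty proper prefixes leading to the same list. But $b$ can follow the former prefix and not the latter. So each of these infinitely many languages belongs to a single symbol, which is impossible.
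\end{remark}

\section{The non-well-founded proof system $\mathsf{SLL}^\infty$}\label{sec:system}

Unlike those of~\cite{RKS24}, our sequents express equality of languages.

\begin{definition}[Sequent]
A \emph{sequent} is a pair of cedents, written $\Gamma\doteq\Delta$. It is \emph{valid} if $L(\Gamma)=L(\Delta)$. Its \emph{relator} is the element $\rel(\Gamma\doteq\Delta):=\Delta^{-1}\Gamma$ of the free group $F(V)$.
\end{definition}

\begin{definition}[Spanning set]
Let $U=U_0\cdots U_{n-1}$ and $U'=U'_0\cdots U'_{n-1}$ be words. A set $I\subseteq\{0,\dots,n-1\}$ \emph{spans} $(U,U')$ if, for every $j<n$, the pair $(U_j,U'_j)$ lies in the equivalence relation generated by the pairs $(U_i,U'_i)$ with $i\in I$ and $i\geq j$.
\end{definition}

The system has the two rules of Figure~\ref{fig:rules}. The rule $\step$ takes the place of the modal rule of~\cite{RKS24}. It follows the default letters on both sides and takes all derivatives at a spanning set of positions. Either rule may have no premisses.

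\begin{figure}[t]
\centering
\fbox{\begin{minipage}{0.94\linewidth}
\[
\frac{\sigma_1\qquad\cdots\qquad\sigma_m}{\sigma}\;\grp
\]
where $\rel(\sigma)$ is given as a product of conjugates of the elements $\rel(\sigma_i)^{\pm1}$.
\[
\frac{\partial_b\Gamma^{(i)}\doteq\partial_b\Delta^{(i)}\quad\text{for all } i\in I \text{ and } b\in\first(\Gamma^{(i)})}{\Gamma\doteq\Delta}\;\step
\]
where $\nm\Gamma=\nm\Delta$, the set $I$ spans $(\tr(\Gamma),\tr(\Delta))$, and for each $i\in I$ the cedents $\Gamma^{(i)}$ and $\Delta^{(i)}$ have the same $\first$ set and the same default letter.
\end{minipage}}
\caption{The two rules of $\mathsf{SLL}^\infty$.}\label{fig:rules}
\end{figure}

\begin{definition}[Proof]
A \emph{derivation} is a possibly infinite directed graph labelled by sequents, in which each node is the conclusion of a chosen rule instance whose premisses label its successors. It is a \emph{proof} of each of its sequents if every infinite path passes through $\step$ infinitely often. A finite proof is called \emph{cyclic}.
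\end{definition}

\begin{example}\label{ex:proof}
Consider the LL(1) grammars
\begin{align*}
T&\to xTzAB\mid y, & A&\to aA\mid\eps, & B&\to bAB\mid\eps,\\
U&\to xUzCD\mid y, & C&\to bC\mid\eps, & D&\to aCD\mid\eps.
\end{align*}
By $\step$ with $I=\{0\}$, the sequent $T\$\doteq U\$$ follows from $TzAB\$\doteq UzCD\$$ and $\$\doteq\$$. The first premiss follows by $\grp$ from $T\$\doteq U\$$ and $AB\$\doteq CD\$$. The sequent $AB\$\doteq CD\$$ follows by $\step$ from two copies of itself and $\eps\doteq\eps$. Sequents with identical sides follow by $\grp$ from no premisses. Together this is a cyclic proof.
\end{example}

\section{Soundness}\label{sec:sound}

We define approximations to validity that are preserved by $\grp$ and improved by $\step$. Let $R:=\mathbb Z[F(\Sigma)][[t]]$ be the ring of power series, in a central variable $t$, over the group ring of the free group on $\Sigma$.

Let $\Gamma$ be a segment and $w=a_1\cdots a_\ell\in L(\Gamma)$. A \emph{deviation} of $w$ is an index $j$ such that $a_j$ is not the default letter of $\partial_{a_{j-1}}\cdots\partial_{a_1}\Gamma$. In particular, any letter read from a nullable list gives a deviation. Let $\mathsf{dev}_\Gamma(w)$ be the number of deviations, and put
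\[
\sem\Gamma:=\sum_{w\in L(\Gamma)}t^{\mathsf{dev}_\Gamma(w)}\,w .
\]
Default letters lower the norm, so only finitely many words have any given number of deviations. Thus $\sem\Gamma\in R$. Exactly one word has no deviations. The constant coefficient of $\sem\Gamma$ is therefore a group element, and $\sem\Gamma$ is a unit of $R$. Clearly $\sem\Gamma$ determines $L(\Gamma)$, and $\sem\eps=1$.

\begin{lemma}\label{lem:mult}
If $\Gamma\Delta$ is a segment, then $\sem{\Gamma\Delta}=\sem\Gamma\,\sem\Delta$.
\end{lemma}
\begin{proof}
By unambiguity, each word of $L(\Gamma\Delta)$ is uniquely of the form $uv$ with $u\in L(\Gamma)$ and $v\in L(\Delta)$. We show that $\mathsf{dev}_{\Gamma\Delta}(uv)=\mathsf{dev}_\Gamma(u)+\mathsf{dev}_\Delta(v)$, using Lemma~\ref{lem:der}(ii).

A letter $a$ of $u$ is read from a list $\Gamma'\Delta$, where $\Gamma'$ is the corresponding derivative of $\Gamma$ and $a\in\first(\Gamma')$. If $\Gamma'$ is non-nullable, then $\Gamma'$ and $\Gamma'\Delta$ have the same default letter. If $\Gamma'$ is nullable, then the default letter of $\Gamma'\Delta$, if any, lies in $\first(\Delta)$ and so differs from $a$. In that case $a$ gives a deviation for both lists.

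The first letter of $v$ is read from $\Gamma'\Delta$ with $\Gamma'$ nullable. This list has the same default letter as $\Delta$, or neither has one. After that letter the two lists coincide. \qed
\end{proof}

For a non-nullable segment $\Gamma$ with default letter $a$, define the quotient $\lambda(\Gamma):=\sem\Gamma\,\sem{\partial_a\Gamma}^{-1}$. Sorting the words of $L(\Gamma)$ by their first letter gives
\begin{equation}\label{eq:lambda}
\lambda(\Gamma)=a+t\sum_{b\in\first(\Gamma)\setminus\{a\}}b\,\sem{\partial_b\Gamma}\,\sem{\partial_a\Gamma}^{-1}.
\end{equation}

\begin{lemma}\label{lem:local}
We have $\lambda(\Gamma)=\lambda(\hd(\Gamma))$. Moreover, a cedent $\Gamma$ of norm $n$ satisfies $\sem\Gamma=\lambda(\Gamma^{(0)})\cdots\lambda(\Gamma^{(n-1)})$.
\end{lemma}
\begin{proof}
Write $\Gamma=\Theta\Omega$ with $\Theta=\hd(\Gamma)$. Then $\Theta$ has the same default letter $a$, and $\partial_a\Gamma=(\partial_a\Theta)\Omega$. By Lemma~\ref{lem:mult} the factor $\sem\Omega$ cancels. In the second claim the product telescopes, and $\Gamma^{(n)}=\eps$ because it is a nullable cedent. \qed
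\end{proof}

Call $\Gamma\doteq\Delta$ \emph{$m$-valid} if $\sem\Gamma\equiv\sem\Delta \pmod{t^m}$. Every sequent is $0$-valid, and a sequent that is $m$-valid for all $m$ is valid.

\begin{proposition}\label{prop:rules}
Suppose that all premisses of a rule instance are $m$-valid. Then its conclusion is $m$-valid if the rule is $\grp$, and $(m+1)$-valid if the rule is $\step$.
\end{proposition}
\begin{proof}
The map $X\mapsto\sem X$ extends to a homomorphism from $F(V)$ to the group of units of $R/t^mR$. By Lemma~\ref{lem:mult}, a sequent is $m$-valid exactly when its relator lies in the kernel. The kernel is a normal subgroup, which settles $\grp$.

For $\step$, let $i\in I$. Congruent units have congruent inverses. So by \eqref{eq:lambda} and the side conditions, $\lambda(\Gamma^{(i)})\equiv\lambda(\Delta^{(i)})\pmod{t^{m+1}}$. Since $\lambda$ depends only on the head and $I$ spans the traces, the same congruence holds for every $i<\nm\Gamma$. Multiplying these congruences gives the result, by Lemma~\ref{lem:local}. \qed
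\end{proof}

\begin{theorem}[Soundness]\label{thm:sound}
Every sequent in a proof is valid.
\end{theorem}
\begin{proof}
We show by induction on $m$ that all nodes are $m$-valid. If this holds for $m$, then all $\step$ nodes are $(m+1)$-valid by Proposition~\ref{prop:rules}. There is no infinite path of $\grp$ nodes, so well-founded induction and the same proposition extend this to the $\grp$ nodes. \qed
\end{proof}

\section{Regularity}\label{sec:reg}

Lemma~\ref{lem:local} removes everything behind the head of a cedent. That is not yet a polynomial bound, because heads may be long. For example, the productions $H_i\to xH_{i-1}\mid yH_{i-1}A_i$ and $A_i\to a_i\mid\eps$ for $1\leq i\leq n$, with $H_0\to z$, give rise to at least $2^n$ heads. We now show that the derivatives of a sequent are nevertheless related to one another by identities from a fixed set of polynomial size.

For a symbol $Z$ and a letter $b\in\first(Z)$ with $\nm{\partial_bZ}\geq\nm Z$, define
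\[
\mathsf R_bZ:=(\partial_bZ)^{(m)},\qquad\text{where } m=\nm{\partial_bZ}-\nm Z .
\]
That is, we read $b$ and then follow default letters until the norm has returned to $\nm Z$.

\begin{definition}[Key]
A list is \emph{basic} if it has the form $\partial_bZ$ or $\partial_c\mathsf R_bZ$, for a symbol $Z$ and letters $b,c$. A \emph{key} is an element of $F(V)$ of the form
\[
x^{-1}g_0^{-1}\,y\,g_1\,g_2^{-1}g_3,
\]
where $x,y\in V\cup\{\eps\}$ and each $g_i$ has the form $\delta^{-1}\gamma$ with $\gamma,\delta$ basic.
\end{definition}

A basic list is given by at most three pointers into the grammar. Hence there are $O(|G|^{26})$ keys. We have not tried to lower the exponent.

For the rest of this section, let $\Gamma\doteq\Delta$ be a sequent with non-empty sides and heads $X_1\cdots X_r$ and $Y_1\cdots Y_s$. Write $\Gamma_{>i}$ for $\Gamma$ without its first $i$ symbols, and likewise $\Delta_{>j}$. Suppose that $\first(\Gamma)=\first(\Delta)$. By Lemma~\ref{lem:der}(ii), each letter $b$ in this set has a unique \emph{position} $(i_b,j_b)$ with $i_b\leq r$, $j_b\leq s$ and
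\[
b\in\first(X_{i_b})\cap\first(Y_{j_b}).
\]
No symbol has an empty $\first$ set. So every $i\leq r$ occurs as some $i_b$, and every $j\leq s$ as some $j_b$. A pair of letters $(b,c)$ is \emph{crossing} if $i_b<i_c$ and $j_c<j_b$. For instance, $(a,b)$ is crossing in the sequent $AB\$\doteq CD\$$ of Example~\ref{ex:proof}.

\begin{definition}[Rung]
The sequent $\Gamma\doteq\Delta$ is \emph{coherent} if its sides have the same $\first$ set and default letter, and $\partial_c\mathsf R_bY_{j_b}$ is defined for every crossing pair $(b,c)$. A coherent sequent has the following \emph{rungs}.
\begin{itemize}
\item For each $b\in\first(\Gamma)$ there is a \emph{letter rung} at position $(i_b,j_b)$, namely $\partial_b\Gamma\doteq\partial_b\Delta$. Written out, it is
\[
(\partial_bX_{i_b})\,\Gamma_{>i_b}\doteq(\partial_bY_{j_b})\,\Delta_{>j_b}.
\]
\item For each crossing pair $(b,c)$ there is a rung at position $(i_c,j_b)$, namely
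\[
(\partial_cX_{i_c})\,\Gamma_{>i_c}\doteq(\partial_c\mathsf R_bY_{j_b})\,\Delta_{>j_b}.
\]
\end{itemize}
The rung of the default letter is the \emph{top rung}. Its position is $(r,s)$.
\end{definition}

Rungs of different letters or pairs count as different, even when they are the same sequent. By \eqref{eq:default}, the sides of a rung are iterated derivatives of $\Gamma$ and $\Delta$, so they are indeed cedents.

\begin{lemma}\label{lem:cross}
If $\Gamma\doteq\Delta$ is valid, then it is coherent and all its rungs are valid.
\end{lemma}
\begin{proof}
Only a crossing pair $(b,c)$ needs an argument. Put $X:=X_{i_b}$ and $Y:=Y_{j_b}$. As $i_b<r$, the symbol $X$ is nullable. From $\nm\Gamma=\nm\Delta$ and $\nm{\partial_b\Gamma}=\nm{\partial_b\Delta}$ we obtain
\[
\nm{\partial_bY}-\nm Y=\nm{\partial_bX}-\nm X\geq0 .
\]
Apply this number of default steps to $\partial_b\Gamma\doteq\partial_b\Delta$. By \eqref{eq:default}, we find that
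\begin{equation}\label{eq:return}
(\mathsf R_bX)\,\Gamma_{>i_b}\doteq(\mathsf R_bY)\,\Delta_{>j_b}
\end{equation}
is valid. Since $\mathsf R_bX$ is nullable and $i_b<i_c$, the letter $c$ can be read from the left side, with result $(\partial_cX_{i_c})\Gamma_{>i_c}$. Hence $c$ can also be read from the right side.

We claim that $c\in\first(\mathsf R_bY)$. If $Y$ is non-nullable, then so is $\mathsf R_bY$, and the claim is clear. If $Y$ is nullable, then $Y_{j_c}\cdots Y_{j_b}$ is a nullable list with $c$ in its $\first$ set. By Lemma~\ref{lem:der}(ii) we have $c\notin\first(\Delta_{>j_b})$, and the claim follows again.

Thus the rung of $(b,c)$ is defined. It is the $c$-derivative of \eqref{eq:return}, so it is valid. \qed
\end{proof}

The next lemma is our counterpart of the pointer bound in~\cite{RKS24}.

\begin{lemma}\label{lem:keys}
Let $\Gamma\doteq\Delta$ be coherent and let $p_0$ be a rung other than the top rung. Then there are rungs $p_1,p_2,p_3$, a key $\kappa$ and a suffix $\Omega$ of $\Gamma$ such that
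\[
\rel(p_0)^{-1}\,\rel(p_1)\,\rel(p_2)^{-1}\,\rel(p_3)=\Omega^{-1}\kappa\,\Omega\qquad\text{in } F(V).
\]
Each of $p_1,p_2,p_3$ is either the top rung, or has a position with larger coordinate sum than that of $p_0$.
\end{lemma}
\begin{proof}
A rung $p$ at $(i,j)$ has the form $\gamma\Gamma_{>i}\doteq\delta\Delta_{>j}$ with $\gamma,\delta$ basic. With $g(p):=\delta^{-1}\gamma$, its relator is $\Delta_{>j}^{-1}\,g(p)\,\Gamma_{>i}$.

Let $p_0$ be at $(i,j)$. It suffices to find suitable $p_1,p_2,p_3$, together with $i'\in\{i,i+1\}$ and $j'\in\{j,j+1\}$, such that
\begin{equation}\label{eq:rect}
\rel(p_1)\,\rel(p_2)^{-1}\,\rel(p_3)=\Delta_{>j'}^{-1}\;g(p_1)\,g(p_2)^{-1}g(p_3)\;\Gamma_{>i'}.
\end{equation}
Indeed, then $\Gamma_{>i}=x\Gamma_{>i'}$ and $\Delta_{>j}=y\Delta_{>j'}$ with $x,y\in V\cup\{\eps\}$. The lemma holds with $\Omega=\Gamma_{>i'}$ and $\kappa=x^{-1}g(p_0)^{-1}y\,g(p_1)g(p_2)^{-1}g(p_3)$.

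We first observe:
\begin{quote}
($*$) For each letter $b\in\first(\Gamma)$ there is a rung at $(\max(i,i_b),\max(j,j_b))$.
\end{quote}
This point is the coordinatewise maximum of the positions of at most three letters, and hence of at most two of them. If those two positions are comparable, the larger one carries a letter rung. Otherwise the two letters cross, and their rung is at the maximum.

\emph{Case 1: $(i,j)=(r,s)$.} Let $p_1=p_2=p_3$ be the top rung and $(i',j')=(r,s)$.

\emph{Case 2: there is a rung at $(i+1,j)$, $(i,j+1)$ or $(i+1,j+1)$.} Let $p_1=p_2=p_3$ be this rung and $(i',j')$ its position.

\emph{Case 3: otherwise.} If $i=r$, then $j<s$, and ($*$) applied to a letter $c$ with $j_c=j+1$ would put us in Case~2. So $i<r$, and symmetrically $j<s$. Choose letters $b,c$ with $i_b=i+1$ and $j_c=j+1$. As Case~2 fails, ($*$) gives $j_b>j+1$ and $i_c>i+1$. So $(b,c)$ is crossing. Take
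\begin{itemize}
\item for $p_1$ the rung of $c$, at $(i_c,j+1)$;
\item for $p_2$ the rung of $(b,c)$, at $(i_c,j_b)$;
\item for $p_3$ the rung of $b$, at $(i+1,j_b)$.
\end{itemize}
In the left side of \eqref{eq:rect}, the factor $\Gamma_{>i_c}$ cancels between the first two terms, and $\Delta_{>j_b}$ cancels between the last two. This gives \eqref{eq:rect} with $(i',j')=(i+1,j+1)$. \qed
\end{proof}

\section{Completeness and complexity}\label{sec:compl}

Traces can be exponentially long. We represent them by \emph{straight-line programs} (SLPs), that is, by acyclic grammars with one production per nonterminal. The length of the word of an SLP, and an SLP for its suffix at a position given in binary, are easily computed in polynomial time. We also use the theorem that equality of the words of two SLPs is decidable in polynomial time~\cite{Pla94,HJM96}.

\begin{lemma}\label{lem:trace}
Given a segment $\Gamma$ and a number $i\leq\nm\Gamma$ in binary, one can compute $\Gamma^{(i)}$ and an SLP for $\tr(\Gamma)$ in polynomial time. The length of $\Gamma^{(i)}$ is at most $|\Gamma|+|G|^2$.
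\end{lemma}
\begin{proof}
For a non-nullable symbol $Z$, all symbols of $Z^{(1)}$ have smaller norm than $Z$. Write $\Gamma=N_0Z_1N_1\cdots Z_pN_p$, with non-nullable symbols $Z_q$ and nullable lists $N_q$. For $i>0$, let $q$ and $i'<\nm{Z_q}$ be given by $i=\nm{Z_1\cdots Z_{q-1}}+1+i'$. Then
\[
\Gamma^{(i)}=(Z_q^{(1)})^{(i')}\,N_qZ_{q+1}\cdots N_p .
\]
This recursion has depth at most $|V|$, and each level adds at most $|G|$ symbols. Now let $E_q:=Z_q^{(\nm{Z_q})}$, which is a nullable list. With heads written in brackets,
\[
\tr(\Gamma)=[N_0Z_1]\;\tr(Z_1^{(1)})\;[E_1N_1Z_2]\;\tr(Z_2^{(1)})\cdots[E_{p-1}N_{p-1}Z_p]\;\tr(Z_p^{(1)}).
\]
The equations of this form for $\Gamma$ and for all the lists $Z^{(1)}$ constitute an SLP. \qed
\end{proof}

In particular, basic lists have length $O(|G|^2)$. Coherence, the rungs, and the data of Lemma~\ref{lem:keys} can all be computed in polynomial time.

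\begin{lemma}\label{lem:span}
Given SLPs for two words of equal length, one can compute a spanning set in polynomial time.
\end{lemma}
\begin{proof}
Start with $I=\emptyset$ and with the identity relation on the letters that occur in the SLPs. In each round, replace every letter by its equivalence class. If the two words are now equal, stop. Otherwise find the \emph{last} position at which they differ, by binary search on suffixes. Add it to $I$ and merge the classes of its two letters.

Each round lowers the number of classes, which bounds the number of rounds. The positions found are decreasing, and after a round the words agree from the position just found onwards. So when all positions of $I$ that are at least $j$ have been found, the words agree at $j$. Hence $I$ is spanning. \qed
\end{proof}

\begin{theorem}[Completeness]\label{thm:compl}
There is a deterministic algorithm that, given an LL(1) grammar $G$ as above and a sequent, runs in polynomial time and outputs a cyclic proof of the sequent if it is valid. Otherwise it rejects.
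\end{theorem}
\begin{proof}
The algorithm maintains a graph with some \emph{open} nodes, and a table that assigns four \emph{witness} nodes to some of the keys. Initially the table is empty and the given sequent is the only node, which is open. As long as there is an open node $\Gamma\doteq\Delta$, we close it as follows.
\begin{enumerate}
\item Reject if $\nm\Gamma\neq\nm\Delta$. Otherwise compute a set $I$ that spans $(\tr(\Gamma),\tr(\Delta))$.
\item For each $i\in I$, reject if $\Gamma^{(i)}\doteq\Delta^{(i)}$ is not coherent. Otherwise add a new node for each of its rungs. We call these the rungs of $i$.
\item Derive $\Gamma\doteq\Delta$ by $\step$ from the letter rungs of all $i\in I$.
\item The top rung of $i$ is $\Gamma^{(i+1)}\doteq\Delta^{(i+1)}$. Its traces are suffixes of the original traces, and are spanned by $\{i'-i-1\mid i'\in I,\ i'>i\}$. Derive it by $\step$ from the letter rungs of these $i'$.
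\item For every other rung $p_0$, compute $p_1,p_2,p_3$ and $\kappa$ by Lemma~\ref{lem:keys}. If the reduced word $\kappa$ is not in the table, add four new open nodes labelled with the sequents $p_0,\dots,p_3$, and record them as the witnesses of $\kappa$. In either case, derive $p_0$ by $\grp$ from the rungs $p_1,p_2,p_3$ and the witnesses of $\kappa$.
\end{enumerate}
The last inference is a correct instance of $\grp$. The identity of Lemma~\ref{lem:keys} for the witnesses expresses $\kappa$ as a product of conjugates of their relators and the inverses of these. The same identity for $p_0$ then expresses $\rel(p_0)$ in the required form.

\emph{Running time.} Apart from the first, open nodes arise only when a key enters the table. So there are polynomially many of them. By Lemma~\ref{lem:trace}, a new open node is longer than the node being closed by at most $O(|G|^2)$ symbols. Hence all sequents have polynomial length. By Lemmas~\ref{lem:trace} and~\ref{lem:span}, each node is closed in polynomial time.

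\emph{Correctness.} Suppose that the given sequent is valid. Default steps preserve validity. So by Lemma~\ref{lem:cross} every node is valid, and the algorithm does not reject.

Conversely, suppose that it does not reject. Then it ends with a finite derivation. Top rungs and witnesses are $\step$ nodes. An edge between two $\grp$ nodes therefore joins two rungs of the same sequent, and increases the coordinate sum. It follows that every cycle contains a $\step$ node. The derivation is a cyclic proof, and the given sequent is valid by Theorem~\ref{thm:sound}. \qed
\end{proof}

\begin{corollary}\label{cor:main}
The equivalence of LL(1) grammars is decidable in deterministic polynomial time, and is $\mathsf P$-complete.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:compl} to $S_1\$\doteq S_2\$$. Hardness is inherited in the usual way from emptiness of context-free grammars~\cite{JL76}: putting a fresh letter in front of each right-hand side makes a grammar LL(1) and preserves emptiness. \qed
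\end{proof}

\section{Longer lookahead}\label{sec:llk}

Now let $k\geq2$ and let $G$ be $\eps$-free and LL($k$). Without nullable symbols the pointer bound is easy. The difficulty moves to soundness, because the proof of Lemma~\ref{lem:mult} needs the end of a symbol to be recognisable from a single letter.

\begin{definition}[State, type]
A \emph{state} is a pair $s=(y,\Gamma)$, where $\Gamma$ is a cedent and $y\in\Sigma^{k-1}$ is a prefix of a word in $L(\Gamma)$. Its language is $L(s):=y^{-1}L(\Gamma)$. Its \emph{type} $\tau(s)$ consists of $y$ and the first $2k$ symbols of $\Gamma$ (all of them, if there are fewer).
\end{definition}

There are $|G|^{O(k)}$ types. Our task is to compare the languages of the two states $(\#_i^{k-1},\,\#_i^{k-1}S_i\$)$. A state is \emph{final} if $\eps\in L(s)$. In that case $L(s)=\{\eps\}$, because of the end marker.

Let $s=(y,\Gamma)$, let $b$ begin a word of $L(s)$, and write $yb=ay'$. By the LL($k$) property, the leftmost derivations from $\Gamma$ of all words with prefix $yb$ agree until they first reach a list $a\Gamma'$. We put $s\cdot b:=(y',\Gamma')$, so that $L(s\cdot b)=b^{-1}L(s)$. We extend this notation to words. Norms $\nm s$, default letters and the states $s^{(i)}$ are defined from the languages as before.

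We record two consequences of these definitions.
\begin{enumerate}
\item[(A)] For $w\in L(\Gamma)$, let $\rest_p(\Gamma,w)$ be the list of the roots of the maximal subtrees, in the derivation forest of $w$, that contain none of the first $p$ leaves. If $w$ has prefix $yx$, then $s\cdot x$ consists of the last $k-1$ letters of $yx$ and the list $\rest_{|x|}(\Gamma,w)$. This follows by induction on $|x|$.
\item[(B)] Write $\Gamma=\Theta\Omega$, where $\Theta$ consists of the first $k$ symbols (or all of them). As $G$ is $\eps$-free, we have unambiguous products
\[
L(s)=(y^{-1}L(\Theta))\,L(\Omega)\quad\text{and}\quad L(s\cdot b)=((yb)^{-1}L(\Theta))\,L(\Omega).
\]
So $y$ and $\Theta$ determine which letters can be read, and the default letter. By (A), reading $b$ replaces the first symbol of $\Gamma$ by a list that depends only on $y$, $\Theta$ and $b$.
\end{enumerate}
The replacing list has length at most $|G|$, since there is no left recursion. The least length of a word with a given prefix in a context-free language is computable in polynomial time, by the product construction and~\cite{Knu77}. Hence so are $\nm s$ and $s\cdot b$.

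In this section it is convenient to record a cyclic proof by two sets: its sequents, and the sequents at which its cycles are closed.

\begin{definition}[Certificate]
A \emph{certificate} consists of a finite set $P$ of pairs of states and a finite set $Q$ of pairs of non-final states, subject to the following conditions. Here $\sim$ is the equivalence relation on types generated by the pairs $(\tau(s),\tau(s'))$ with $(s,s')\in Q$.
\begin{enumerate}
\item[(C1)] If $(s,s')\in P$, then $\nm s=\nm{s'}$, and $\tau(s^{(i)})\sim\tau(s'^{(i)})$ for all $i<\nm s$.
\item[(C2)] If $(s,s')\in Q$ and $|v|\leq k$, then $s\cdot v$ is defined exactly when $s'\cdot v$ is, and in that case $(s\cdot v,s'\cdot v)\in P$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:cert}
If $(P,Q)$ is a certificate, then $L(s)=L(s')$ for all $(s,s')\in P$.
\end{proposition}
\begin{proof}
By the Malcev--Neumann theorem~\cite{Neu49}, the ring $\mathbb Z[F(\Sigma)]$ embeds in a division ring $\mathbb D$. For a non-empty language $K$ whose shortest words have length $n$, put
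\[
\ser K:=\sum_{w\in K}t^{|w|-n}\,w\ \in\ \mathbb D[[t]].
\]
This series is a unit and determines $K$, and the map $K\mapsto\ser K$ preserves unambiguous products. Write $\ser s$ for $\ser{L(s)}$. We prove by induction on $m$ that
\[
\ser s\equiv\ser{s'}\pmod{t^m}\qquad\text{for all }(s,s')\in P.
\]
The case $m=0$ is trivial. Assume the statement for $m$. Call a word \emph{tight} for $s$ if it is a prefix of a shortest word of $L(s)$.

\smallskip\noindent\emph{Step 1: local data.} Let $\rho(s)$ be the partial function on letters
\[
b\mapsto\bigl(\nm{s\cdot b}-\nm s,\ \ser{s\cdot b}\ser s^{-1}\bmod t^m\bigr).
\]
By (B), $\rho(y,\Gamma)$ depends only on $y$ and the first $k$ symbols of $\Gamma$. Let $\psi(s)$ be the partial function $v\mapsto\rho(s\cdot v)$ on words of length less than $k$. Each step removes at most one of the original symbols, so by (B) again $\psi(s)$ depends only on $\tau(s)$. By (C2), (C1) and the induction hypothesis, $\psi$ agrees on the two states of each pair in $Q$. Hence
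\begin{equation}\label{eq:psi}
\tau(s)\sim\tau(s')\quad\text{implies}\quad\psi(s)=\psi(s').
\end{equation}
Note that $\psi(s)$ determines the tight words of length at most $k$, and thus the default letter.

\smallskip\noindent\emph{Step 2: colouring the shortest words.} The \emph{colour} $\chi(s)$ is the restriction of $\psi(s)$ to the tight words of length exactly $k-1$. We colour a shortest word of $L(s)$ by pairing each letter with the colour of the state from which it is read. Let $M(s)$ be the sum of all coloured shortest words, each weighted by $z^d$, where $d$ counts the letters that are not the default letter of their state. We regard $M(s)$ as a power series in a central variable $z$, over the group ring of the free group on coloured letters. As in Section~\ref{sec:sound}, it is a unit. For non-final $s$ with default letter $a$, put $\mu(s):=M(s)M(s\cdot a)^{-1}$. Then
\begin{equation}\label{eq:mu}
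\mu(s)=(\chi(s),a)+z\sum_{b\neq a\text{ tight}}(\chi(s),b)\,M(s\cdot b)\,M(s\cdot a)^{-1}.
\end{equation}

We claim that $\mu(s)$ depends only on $\tau(s)$. Let $s=(y,\Gamma)$. If $|\Gamma|<2k$, the type is the whole state. Otherwise write $\Gamma=\Theta\Omega$ with $|\Theta|=k$. The shortest words of $L(s)$ are the products $x_1x_2$, with $x_1$ shortest in $y^{-1}L(\Theta)$ and $x_2$ shortest in $L(\Omega)$. All the words $x_1$ have the same length $\ell\geq1$. Let $xv$ be a prefix of such a product, with $|v|=k-1$. Since $|xv|=|yx|$, fact (A) gives
\[
s\cdot xv=\bigl(v,\ \rest_{|yx|}(\Gamma,yx_1x_2)\bigr).
\]
\begin{itemize}
\item If $|x|<\ell$, this list is $\rest_{|yx|}(\Theta,yx_1)\,\Omega$. Its first $k$ symbols involve only the first $k$ symbols of $\Omega$, and so does the set of possible $v$. Thus the colour and the default letter of $s\cdot x$ depend only on $\tau(s)$ and $x$.
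\item If $x=x_1x'$, this list is $\rest_{|x'|}(\Omega,x_2)$, and the tight continuations of $x$ are those that extend $x'$ within a shortest word of $L(\Omega)$. Thus the colour and the default letter of $s\cdot x$ depend only on $\Omega$ and $x'$.
\end{itemize}
Consequently $M(s)=N\,T$ and $M(s\cdot a)=N'\,T$. Here the unit $T$ is the weighted sum of the coloured words $x_2$, and the units $N,N'$ are determined by $\tau(s)$. So $\mu(s)=NN'^{-1}$, which proves the claim.

\smallskip\noindent\emph{Step 3: the colourings agree.} Suppose that $M$ agrees modulo $z^j$ on every pair in $P$. By \eqref{eq:psi}, \eqref{eq:mu} and (C2), $\mu$ agrees modulo $z^{j+1}$ on every pair in $Q$. By the claim, it then does so on any two non-final states with $\sim$-related types. Since $M(s)$ is the product of the $\mu(s^{(i)})$, condition (C1) shows that $M$ agrees modulo $z^{j+1}$ on every pair in $P$. By induction on $j$, we get $M(s)=M(s')$ for all $(s,s')\in P$.

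Fix such a pair. The states $s$ and $s'$ have the same tight words, and
\begin{equation}\label{eq:rho}
\rho(s\cdot x)=\rho(s'\cdot x)\qquad\text{for every tight } x.
\end{equation}
If $s$ and $s'$ are final, this is trivial. Otherwise it follows from (C1) and \eqref{eq:psi} when $|x|<k$. For longer $x$, the value is recorded in the colour of the state reached $k-1$ letters before the end of $x$.

\smallskip\noindent\emph{Step 4: gaining a power of $t$.} Start from $\ser s\equiv\ser{s'}\pmod{t^m}$ and apply \eqref{eq:rho} letter by letter. This gives $\ser{s\cdot xb}\equiv\ser{s'\cdot xb}\pmod{t^m}$ for every tight $x$ and every letter $b$ that can follow it. We show by downward induction on $|x|$ that $\ser{s\cdot x}\equiv\ser{s'\cdot x}\pmod{t^{m+1}}$ for tight $x$. If $|x|=\nm s$, both series are $1$. Otherwise
\[
\ser{s\cdot x}=\sum_b t^{e_b}\,b\,\ser{s\cdot xb},\qquad e_b=1+\nm{s\cdot xb}-\nm{s\cdot x}.
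\]
By \eqref{eq:rho}, the same letters and exponents occur for $s'$. If $e_b=0$, then $xb$ is tight and the downward induction applies. If $e_b\geq1$, then congruence modulo $t^m$ is enough. Taking $x=\eps$ completes the induction on $m$. \qed
\end{proof}

\begin{lemma}\label{lem:episodes}
Given a state $s=(y,\Gamma)$ and $i\leq\nm s$, one can compute $s^{(i)}$, and an SLP for the sequence $(\tau(s^{(j)}))_{j<\nm s}$, in time polynomial in $|\Gamma|$ and $|G|^k$. The list of $s^{(i)}$ has length at most $|\Gamma|+|G|^{O(k)}$.
\end{lemma}
\begin{proof}
The \emph{episode} of a non-final state is its run of default steps, up to the first state that is final or has a shorter list. The symbols after the first are not touched during an episode. So by (B) the initial type determines the length of the episode, the types of the states from which its steps are taken, and the lookahead word with which it ends.

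An episode consists of one step followed by at most $|G|$ shorter episodes. Hence no type occurs twice along a chain of nested episodes. Recursion with memoisation therefore computes the episodes, and yields an SLP with one nonterminal for each type that is encountered. The whole default run of $s$ consists of at most $|\Gamma|$ episodes. We find $s^{(i)}$ by descending through the nested episodes. There are at most as many levels as types, and each adds at most $|G|$ symbols. \qed
\end{proof}

\begin{theorem}\label{thm:llk}
The equivalence of $\eps$-free LL($k$) grammars of total size $n$ is decidable in deterministic time $n^{O(k)}$.
\end{theorem}
\begin{proof}
The case $k=1$ is covered by Corollary~\ref{cor:main}. For $k\geq2$, start with the pair of initial states in $P$ and with $Q=\emptyset$. Process each pair $(s,s')\in P$ once, as follows. Reject if the norms differ. Otherwise compute a set $I$ spanning the two sequences of types, by Lemmas~\ref{lem:episodes} and~\ref{lem:span}. For each $i\in I$, add $(s^{(i)},s'^{(i)})$ to $Q$, unless $Q$ already contains a pair with the same two types. Whenever a pair enters $Q$, reject if some word of length at most $k$ can be read from only one of its states. Otherwise add to $P$ the pairs required by (C2).

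The sets $Q$ and $P$ have $|G|^{O(k)}$ elements. Each new list exceeds an earlier one by at most $|G|^{O(k)}$ symbols. This gives the time bound. (The padding $\#_i^k$ does not affect it, as the base of the $k$-th powers is the number of distinct symbols.)

If the grammars are equivalent, then all pairs that arise have equal languages, so the algorithm does not reject. If it does not reject, then it ends with a certificate, and the grammars are equivalent by Proposition~\ref{prop:cert}. \qed
\end{proof}

\begin{corollary}\label{cor:llk}
The equivalence of arbitrary LL($k$) grammars of total size $n$ is decidable in deterministic time $2^{O(kn\log n)}$.
\end{corollary}
\begin{proof}
Rosenkrantz \& Stearns~\cite{RS70} transform an LL($k$) grammar into an $\eps$-free LL($k+1$) grammar for the same language without $\eps$; see also~\cite[Sect.~8.1]{AU}. Each new nonterminal consists of one non-nullable symbol followed by a repetition-free list of nullable ones, drawn from $O(n)$ symbols. The transformation thus takes time $2^{O(n\log n)}$. Compare the grammars on the word $\eps$, and apply Theorem~\ref{thm:llk} to the transformed grammars. \qed
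\end{proof}

\section{Conclusion and future work}

Equivalence is decidable in polynomial time for LL(1) grammars, and for $\eps$-free LL($k$) grammars with $k$ fixed. As in~\cite{RKS24}, determinism allows us to reason with plain lists, and a pointer bound limits the size of cyclic proofs. In the presence of recursion, this bound applies to quotients of lists.

The main remaining case is that of LL($k$) grammars with $\eps$-productions and fixed $k\geq2$, where our bound is exponential. Reading a short word may then leave several nullable symbols under consideration at once, and we have no analogue of Lemma~\ref{lem:keys}.

Our exponents are large. The proof search visits only the keys that actually occur, so a finer count may give a much better bound.

Finally, one may ask how far the method extends towards deterministic pushdown automata. There a stack symbol denotes a matrix of languages, and the cancellation in Lemma~\ref{lem:local} would need a replacement.

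\end{document}
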